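\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\arraystretch}{1.3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On few-class $Q$-polynomial association schemes:\\
a classification and further nonexistence results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilyuk, Vidali and Williford showed that a $5$-class $Q$-bipartite
association scheme with the Moorhouse--Williford parameters, on
$2(r+1)(r^2+1)$ vertices, does not exist if $r\equiv3\pmod4$. We prove that it
exists if and only if $r$ is a prime power congruent to $1$ modulo $4$, and
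that it is then unique. We also give a feasibility condition for
$Q$-polynomial schemes with $a_1^*=0$ and any number of classes, and rule out
further infinite families of $4$-class schemes of Latin square type.
\end{abstract}

\section{Introduction}

Far more feasible parameter sets than examples are known for $Q$-polynomial
association schemes. Gavrilyuk, Vidali and Williford~\cite{GVW} narrowed this
gap by analysing triple intersection numbers. They excluded $132$ Krein arrays
with three, four or five classes~\cite[Theorem~4.3]{GVW}, and they proved
nonexistence results for the following three infinite families:
\begin{gather}
\{2r^2-1,\ 2r^2-2,\ r^2+1;\ 1,\ 2,\ r^2-1\},\label{eq:fam3}\\
\Big\{m,\ m-1,\ \tfrac{m(r^2-1)}{r^2},\ m-r^2+1;\
 1,\ \tfrac{m}{r^2},\ r^2-1,\ m\Big\},\label{eq:fam4}
\end{gather}
and, with $m=(r^2+1)/2$,
\begin{equation}\label{eq:fam5}
\Big\{m,\ m-1,\ \tfrac{m(r^2+1)}{r(r+1)},\ \tfrac{m(r-1)}{2r},\ \tfrac mr;\
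1,\ \tfrac{m(r-1)}{r(r+1)},\ \tfrac{m(r+1)}{2r},\ \tfrac{m(r-1)}{r},\ m\Big\}.
\end{equation}
Here and below, $r\ge2$ is an integer. In each case their obstruction is a
congruence: there is no scheme for odd $r$ in~\eqref{eq:fam3}, for odd $m$
in~\eqref{eq:fam4}, or for $r\equiv3\pmod4$ in~\eqref{eq:fam5},
see~\cite[Theorems~4.8--4.10]{GVW}. On the other hand, Moorhouse and
Williford~\cite{MW} realized~\eqref{eq:fam5} for all prime powers
$r\equiv1\pmod4$.

Our main aim is to settle the family~\eqref{eq:fam5} completely. We show in
Theorem~\ref{thm:main} that \emph{the Moorhouse--Williford schemes are the only
schemes with Krein array~\eqref{eq:fam5}}. In particular, $r$ must be a prime
power. We assume nothing about automorphisms or about an underlying geometry.
The quotient of such a scheme is a strongly regular graph with the parameters of
a generalized quadrangle of order $r$. Triple intersection numbers show that it
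does come from a quadrangle, but this alone is not known to restrict $r$. The
key step is to attach to any three disjoint lines a matrix of finite order whose
trace fails to be an algebraic integer unless the lines have a common
transversal.

We also make progress outside this family. For a $Q$-polynomial scheme with
$a_1^*=0$ and first multiplicity $m$, the absolute bound says that
$c_2^*\ge2m/(m+2)$. Theorem~\ref{thm:gap} shows that no value strictly between
this bound and $2$ occurs, and that $c_2^*=2$ forces the scheme to be a binary
orthogonal array. Theorem~\ref{thm:latin} excludes three subfamilies
of~\eqref{eq:fam4} with $m$ even. We do not obtain a complete answer
for~\eqref{eq:fam3} or~\eqref{eq:fam4}.

Let us mention some related work. Kodalen~\cite{K} derived feasibility
conditions from Sch\"onberg's theorem, and Vidali~\cite{V} used eigenspace
embeddings to decide several imprimitive parameter sets. Gavrilyuk and
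Vidali~\cite{GV} recently excluded more $Q$-polynomial distance-regular graphs.
A result of Xia, Lee and Koolen~\cite{XLK} on antipodal tight graphs rules
out~\eqref{eq:fam4} for $m=r(r-1)(r+2)$ and $r\equiv3\pmod4$. We know of no
earlier restriction on~\eqref{eq:fam5} beyond the one in~\cite{GVW}.

Section~\ref{sec:prelim} collects the background. The classification is proved
in Section~\ref{sec:five} and the remaining results in Section~\ref{sec:nonex}.
These two sections are independent, and neither relies on a computer.

\section{Preliminaries}\label{sec:prelim}

We fix notation and state the known results that we use.

\subsection{Association schemes}

We follow~\cite{BCN,GVW}. Let $(X,\{R_i\}_{i=0}^D)$ be a symmetric association
scheme with adjacency matrices $A_i$, valencies $n_i$, primitive idempotents
$E_j$ and multiplicities $m_j$. Let $V_j$ be the column space of $E_j$. The
\emph{cosines} $u_j(i)$ and the Krein parameters $q_{ij}^k$ are defined by
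\[
E_j=\frac{m_j}{|X|}\sum_{i=0}^D u_j(i)A_i,\qquad
E_i\circ E_j=\frac1{|X|}\sum_{k=0}^Dq_{ij}^kE_k,
\]
where $\circ$ is the entrywise product. The matrix $A_i$ acts on $V_j$ as the
scalar $n_iu_j(i)$. We use vanishing Krein parameters in the following
form~\cite{CGS}:
\begin{equation}\label{eq:product}
f\in V_i,\ g\in V_j\quad\Longrightarrow\quad
f\circ g\text{ lies in the column space of }E_i\circ E_j .
\end{equation}
Indeed, $E_i\circ E_j=\sum_{a,b}(f_a\circ g_b)(f_a\circ g_b)^\top$ for
orthonormal bases $(f_a)$ of $V_i$ and $(g_b)$ of $V_j$.

Suppose that the scheme is $Q$-polynomial with Krein array
$\{b_0^*,\dots,b_{D-1}^*;c_1^*,\dots,c_D^*\}$. Put $m=m_1=b_0^*$ and
$a_j^*=m-b_j^*-c_j^*$, where $c_0^*=b_D^*=0$. Then $m_jb_j^*=m_{j+1}c_{j+1}^*$.
The $D+1$ numbers $\sigma=u_1(i)$ are distinct, and they are precisely the
values of $\sigma$ for which the system
\begin{equation}\label{eq:rec}
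u_0=1,\qquad m\sigma u_j=c_j^*u_{j-1}+a_j^*u_j+b_j^*u_{j+1}\quad(0\le j\le D)
\end{equation}
has a solution, namely $u_j=u_j(i)$. We order the relations so that $u_1(i)$
decreases. We may identify $X$ with a set of distinct vectors in $\R^m$ whose
Gram matrix is $|X|E_1$. In this \emph{spherical embedding},
\begin{equation}\label{eq:frame}
\ip{x,x}=m\quad(x\in X),\qquad\sum_{x\in X}xx^\top=|X|\,I.
\end{equation}

The scheme is \emph{$Q$-bipartite} if all $a_j^*$ vanish.
Then~\eqref{eq:rec} gives $u_j(D-i)=(-1)^ju_j(i)$. Hence $X=-X$, the relation
$R_D$ joins $x$ to $-x$, and $f(-x)=(-1)^jf(x)$ for $f\in V_j$. A \emph{half} of
$X$ is a subset containing exactly one vertex of each pair $\{x,-x\}$.

Two schemes are \emph{isomorphic} if some bijection between their vertex sets
maps the relations of one, in some order, onto the relations of the other.

\subsection{Generalized quadrangles}

A \emph{generalized quadrangle of order $r$} is a partial linear space with
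$r+1$ points on each line and $r+1$ lines through each point, in which a point
outside a line is collinear with exactly one point of that line. It has
$(r+1)(r^2+1)$ points and equally many lines. A \emph{transversal} of some
pairwise disjoint lines is a line meeting all of them. Two disjoint lines have
$r+1$ transversals, and these are pairwise disjoint. By inclusion and exclusion,
for any two distinct lines there are exactly $r^2(r-1)$ lines disjoint from
both.

The points and lines of a nonsingular quadric in $\mathrm{PG}(4,r)$ form a
generalized quadrangle $Q(4,r)$ of order $r$. The following characterization is
known, see~\cite[1.3.6]{PT} together with Benson's theorem. We include the
reduction to the latter.

\begin{theorem}\label{thm:benson}
If every three pairwise disjoint lines of a generalized quadrangle of order
$r\ge2$ have a transversal, then $r$ is a prime power and the quadrangle is
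isomorphic to $Q(4,r)$.
\end{theorem}

\begin{proof}
Fix two disjoint lines. For each of the $r^2(r-1)$ lines $\ell$ disjoint from
both, let $t_\ell$ be the number of their transversals which meet $\ell$. Double
counting gives
$\sum t_\ell=\sum t_\ell(t_\ell-1)=(r+1)r(r-1)$, and therefore
\[
\sum(t_\ell-1)(r+1-t_\ell)=(r+1)\sum(t_\ell-1)-\sum t_\ell(t_\ell-1)=0 .
\]
As $1\le t_\ell\le r+1$, every $t_\ell$ is $1$ or $r+1$. So a line meeting two
of the transversals meets them all, that is, all lines are regular. The
conclusion is now the dual of Benson's theorem~\cite{B},
see~\cite[5.2.1 and 3.2.1]{PT}.
\end{proof}

\subsection{Lattices}

A lattice $L\subset\R^m$ of rank $m$ is \emph{even} if $\ip{u,u}$ is an even
integer for all $u\in L$. Let $L^*$ denote the dual lattice. For even $L$,
Milgram's formula~\cite[Appendix~4]{MH} states that
\begin{equation}\label{eq:milgram}
\sum_{u\in L^*/L}e^{\pi i\ip{u,u}}=\sqrt{|L^*/L|}\;e^{\pi im/4}.
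\end{equation}
The left side is the product of the corresponding sums $\gamma_p$ over the Sylow
$p$-subgroups of $L^*/L$.

\section{Classification of the five-class family}\label{sec:five}

Throughout this section, $(X,\{R_i\}_{i=0}^5)$ is a scheme with Krein
array~\eqref{eq:fam5}.

\subsection{Triple intersection numbers}

The scheme is $Q$-bipartite, with multiplicities
\[
1,\quad m,\quad \tfrac12r(r+1)^2,\quad r(r^2+1),\quad\tfrac12r(r^2+1),\quad m .
\]
Thus $|X|=2N$, where $N=(r+1)(r^2+1)$. Substitution in~\eqref{eq:rec} verifies
the following cosines, and the others are given by $u_j(5-i)=(-1)^ju_j(i)$.
\begin{equation}\label{eq:cos}
\begin{array}{c|cccccc}
 &u_0&u_1&u_2&u_3&u_4&u_5\\\hline
R_0&1&1&1&1&1&1\\
R_1&1&1/\sqrt r&\frac{r-1}{r(r+1)}&0&-1/r&-1/\sqrt r\\
R_2&1&1/r&-1/r^2&-1/r^2&1/r^2&1/r
\end{array}
\end{equation}

Fix a half $Y$ of $X$. Let $A$, $S$ and $T$ be the restrictions to $Y\times Y$
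of $A_1+A_4$, $A_1-A_4$ and $A_2-A_3$, respectively, and put $H=rI+T$. Let
$\Gamma$ be the graph on $Y$ with adjacency matrix $A$, and write $\sim$ for
adjacency. The matrix $S$ has entries $\pm1$ on adjacent pairs, $T$ has entries
$\pm1$ on distinct nonadjacent pairs, and their other entries are zero. Together
they determine the scheme. Replacing $x\in Y$ by $-x$ changes the signs of row
and column $x$ in both matrices; we call this \emph{switching}.

The row sums of $E_4$ vanish, so $1-n_1/r+(N-1-n_1)/r^2=0$, and $\Gamma$ has
valency $n_1=r(r+1)$. The restrictions of $V_0,V_2,V_4$ to $Y$ span $\R^Y$.
By~\eqref{eq:cos}, $A$ acts on them as $r(r+1)$, $r-1$ and $-r-1$, respectively.
Hence $\Gamma$ is strongly regular with parameters $(N,r(r+1),r-1,r+1)$, as
noted in~\cite{GVW}.

The second identity of the next lemma evaluates a signed sum of triple
intersection numbers.

\begin{lemma}\label{lem:identities}
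We have
\begin{equation}\label{eq:square}
S^2=(r+1)H,
\end{equation}
and, for all $x,y,z\in Y$,
\begin{equation}\label{eq:triple}
\sum_{w\sim z}S_{xw}S_{yw}=H_{xy}+H_{xz}H_{yz}-S_{xz}S_{yz}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G^\pm=H/r\pm S/\sqrt r$. By~\eqref{eq:cos}, with respect to the partition
$X=Y\cup(-Y)$,
\[
E_1=\frac m{2N}\begin{pmatrix}G^+&-G^+\\-G^+&G^+\end{pmatrix},\qquad
E_5=\frac m{2N}\begin{pmatrix}G^-&-G^-\\-G^-&G^-\end{pmatrix}.
\]
As $N/m=2(r+1)$, we obtain $(G^\pm)^2=2(r+1)G^\pm$ and $G^+G^-=G^-G^+=0$. Since
$S=\frac{\sqrt r}2(G^+-G^-)$ and $H=\frac r2(G^++G^-)$, this
gives~\eqref{eq:square}.

Write $M_x$ for column $x$ of a matrix $M$, and put
\[
f=G^+_x\circ G^+_y+G^-_x\circ G^-_y,\qquad
g=G^+_x\circ G^-_y+G^-_x\circ G^+_y .
\]
Then $S_x\circ S_y=\frac r4(f-g)$ and $H_x\circ H_y=\frac{r^2}4(f+g)$. Since the
scheme is $Q$-bipartite, $E_1\circ E_1$ is a combination of $E_0$ and $E_2$, and
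$E_1\circ E_5$ is a multiple of $E_4$. Also $E_5\circ E_5=E_1\circ E_1$
by~\eqref{eq:cos}. So, by~\eqref{eq:product}, $f$ is the restriction of a vector
in $V_0+V_2$, and $g$ is the restriction of a vector in $V_4$. The mean value of
$f$ on $Y$ is
\[
\frac{2(r+1)}N(G^++G^-)_{xy}=\frac{4H_{xy}}{r(r^2+1)} .
\]
Since $r(r+1)-(r-1)=r^2+1$, it follows that
$Af=(r-1)f+\frac4rH_{xy}\mathbf1$ and $Ag=-(r+1)g$. Therefore
\[
A(S_x\circ S_y)=H_{xy}\mathbf1+\tfrac r4\big((r-1)f+(r+1)g\big)
=H_{xy}\mathbf1+H_x\circ H_y-S_x\circ S_y .
\]
The entry at $z$ is~\eqref{eq:triple}.
\end{proof}

\subsection{The quotient graph}

For the known examples, part~(i) of the next lemma is a case
of~\cite[Lemma~4.5]{MW}. Here we deduce it from the parameters.

\begin{lemma}\label{lem:gq}
\begin{enumerate}
\item[(i)] If $x,y$ are distinct and nonadjacent, then $S_{xw}S_{wy}=T_{xy}$ for
every common neighbour $w$.
\item[(ii)] Three distinct pairwise nonadjacent vertices $x,y,z$ have exactly
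$1+T_{xy}T_{xz}T_{yz}$ common neighbours.
\item[(iii)] $\Gamma$ is the collinearity graph of a generalized quadrangle of
order $r$, whose lines are the maximal cliques of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:square}, the $r+1$ signs $S_{xw}S_{wy}$ add up to $(r+1)T_{xy}$,
which proves~(i).

Consequently, for distinct nonadjacent $x,y$, the left side
of~\eqref{eq:triple} is $T_{xy}$ times the number of common neighbours of
$x,y,z$. This gives~(ii). If instead $z$ is adjacent to both $x$ and $y$, then
the right side of~\eqref{eq:triple} is $T_{xy}+0-T_{xy}=0$. Thus two distinct
nonadjacent vertices never have two adjacent common neighbours.

Equivalently, the $r-1$ common neighbours of the ends of an edge are pairwise
adjacent. So each edge lies in a unique maximal clique, which has $r+1$
vertices. Call these cliques lines. Each vertex is on $r+1$ lines, and a vertex
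outside a line has at most one neighbour on it. There are $(r+1)r^2$ edges
leaving a line and $N-(r+1)=(r+1)r^2$ vertices outside it. Hence each of these
vertices has exactly one neighbour on the line.
\end{proof}

For lines $\ell,\ell'$, let $S_{\ell\ell'}$ and $T_{\ell\ell'}$ be the
submatrices of $S$ and $T$ with rows in $\ell$ and columns in $\ell'$. If the
lines are disjoint, then adjacency is a bijection between them, so
$S_{\ell\ell'}$ is a signed permutation matrix.

\begin{lemma}\label{lem:blocks}
For every line $\ell$ we have $S_{\ell\ell}^2=rI$. For disjoint lines
$\ell,\ell'$ we have
\begin{equation}\label{eq:intertwine}
S_{\ell\ell}S_{\ell\ell'}=T_{\ell\ell'}=S_{\ell\ell'}S_{\ell'\ell'} .
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of $S_{\ell\ell}^2$ equal $r$. All common neighbours of
distinct $x,y\in\ell$ lie on $\ell$, so $(S_{\ell\ell}^2)_{xy}=(S^2)_{xy}=0$
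by~\eqref{eq:square}.

Now let $x\in\ell$ and $y\in\ell'$, and let $w$ be the neighbour of $y$ on
$\ell$. The $(x,y)$-entry of $S_{\ell\ell}S_{\ell\ell'}$ is $S_{xw}S_{wy}$. If
$w=x$, then both this entry and $T_{xy}$ are zero. Otherwise they are equal by
Lemma~\ref{lem:gq}(i). The second equality follows by interchanging the lines
and transposing.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:transversal}
Every three pairwise disjoint lines have a transversal.
\end{proposition}

\begin{proof}
Let the lines be $\ell_1,\ell_2,\ell_3$, and let $t$ be their number of
transversals. Abbreviate $S_{\ell_i\ell_j}$ to $S_{ij}$, and similarly for $T$.
The signed permutation matrix $M=S_{12}S_{23}S_{31}$ has finite order. Three
applications of~\eqref{eq:intertwine} show that it commutes with $S_{11}$, and
$S_{11}/\sqrt r$ is an involution. Hence $S_{11}M/\sqrt r$ has finite order, and
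its trace is an algebraic integer.

For $z\in\ell_3$, let $z_1$ and $z_2$ be its neighbours on $\ell_1$ and
$\ell_2$. By~\eqref{eq:intertwine},
\[
\Tr(S_{11}M)=\Tr(S_{31}T_{12}S_{23})
=\sum_{z\in\ell_3}S_{zz_1}T_{z_1z_2}S_{z_2z}.
\]
We have $z_1\sim z_2$ precisely when $z,z_1,z_2$ lie on a line. This happens for
$t$ points $z$, and the corresponding terms vanish. Every other term equals $1$,
by Lemma~\ref{lem:gq}(i) applied to the common neighbour $z$ of $z_1$ and $z_2$.

Thus $(r+1-t)/\sqrt r$ is an algebraic integer. Its square is rational, and so
it is an integer. Hence $r$ divides $(t-1)^2$, and $t\ne0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
A $Q$-polynomial association scheme with Krein array~\eqref{eq:fam5} exists if
and only if $r$ is a prime power with $r\equiv1\pmod4$. In that case it is
isomorphic to the Moorhouse--Williford scheme.
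\end{theorem}

\begin{proof}
For prime powers $r\equiv1\pmod4$, a scheme is constructed in~\cite{MW}, see
also~\cite[\S4.2]{GVW}. Conversely, suppose that a scheme exists. By
Lemma~\ref{lem:gq}, Proposition~\ref{prop:transversal} and
Theorem~\ref{thm:benson}, $r$ is a prime power and $\Gamma$ is the collinearity
graph of $Q(4,r)$.

The congruence is due to~\cite{GVW}. It also follows from the usual argument for
conference matrices. Take three points $x,y,z$ of a line $\ell$, and switch so
that $S_{xy}=S_{xz}=S_{yz}$. Then $S_{\ell\ell}^2=rI$ gives
\[
\sum_{w\in\ell\setminus\{x,y,z\}}(S_{xw}+S_{yw})(S_{xw}+S_{zw})=(r-2)-3=r-5,
\]
and every term on the left is divisible by $4$.

It remains to prove uniqueness. Take a second scheme with the same Krein array,
with matrices $S'$ and $T'$, and identify its graph with $\Gamma$. For distinct
vertices, define the signs
\[
\varepsilon(x,y)=(S+T)_{xy}(S'+T')_{xy},\qquad
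\varepsilon(x,y,z)=\varepsilon(x,y)\varepsilon(y,z)\varepsilon(z,x).
\]
The product of $\varepsilon$ over the four triples in any set of four vertices
is $1$. By Lemma~\ref{lem:gq}(i) and~(ii), applied to both schemes,
$\varepsilon(x,y,z)=1$ whenever the triple spans exactly two edges or no edge.

Let $x,y,p$ be distinct points of a line $\ell$, and let $z\notin\ell$ be a
neighbour of $p$. Each of $\{x,p,z\}$ and $\{y,p,z\}$ spans two edges, so
\begin{equation}\label{eq:oneedge}
\varepsilon(x,y,z)=\varepsilon(x,y,p).
\end{equation}
Let $p'$ be a fourth point of $\ell$. It has $r^2$ neighbours outside $\ell$,
and only $r$ of them are adjacent to $z$. Choose one, say $z'$, which is not.
Neither $\{x,z,z'\}$ nor $\{y,z,z'\}$ spans an edge, so
$\varepsilon(x,y,z)=\varepsilon(x,y,z')$. By~\eqref{eq:oneedge},
$\varepsilon(x,y,p)=\varepsilon(x,y,p')$. Changing one point at a time, we see
that $\varepsilon$ takes a constant value $\varepsilon_\ell$ on the triples in
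$\ell$.

If $\ell$ and $\ell'$ are disjoint, then
$S_{\ell'\ell'}=S_{\ell\ell'}^\top S_{\ell\ell}S_{\ell\ell'}$
by~\eqref{eq:intertwine}. So the bijection $\ell\to\ell'$ given by adjacency
preserves the products $S_{xy}S_{yz}S_{zx}$. The same is true for $S'$, and
hence $\varepsilon_\ell=\varepsilon_{\ell'}$. Any two lines are disjoint from a
common third line, so $\varepsilon_\ell$ does not depend on $\ell$.

Interchanging the names of $R_1$ and $R_4$ in the second scheme replaces $S'$ by
$-S'$. This changes $\varepsilon$ exactly on the triples spanning an odd number
of edges, so we may assume that $\varepsilon_\ell=1$. Every triple spanning one
edge occurs on the left side of~\eqref{eq:oneedge}, so $\varepsilon$ now equals
$1$ on all triples. Fix a vertex $x_0$, and put $d(x_0)=1$ and
$d(x)=\varepsilon(x_0,x)$ for $x\ne x_0$. Then $\varepsilon(x,y)=d(x)d(y)$.
After switching the second scheme at the vertices with $d(x)=-1$, we have $S'=S$
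and $T'=T$. Thus the two schemes are isomorphic.
\end{proof}

\begin{remark}\rm
The first newly excluded values are $r=21,33,45,57,65$. As the prime powers have
density zero, the theorem excludes almost all values of $r$ left open
in~\cite{GVW}.
\end{remark}

\section{Nonexistence results}\label{sec:nonex}

The results of this section come from the fourth moments of the spherical
embedding.

\subsection{A feasibility condition}

A subset of $\{\pm1\}^m$ is an \emph{orthogonal array of strength $s$} if, on
any $s$ coordinates, all $2^s$ sign patterns occur equally often. Equivalently,
every nonempty product of at most $s$ distinct coordinates sums to zero over the
set. Our proof of part~(ii) below adapts the idea used by Weiner~\cite{W} to
complete $d$ mutually unbiased bases of $\mathbb C^d$: the range of a suitable
completely positive projection is a commutative algebra.

\begin{theorem}\label{thm:gap}
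Consider a $Q$-polynomial association scheme on $X$ with $D\ge2$ classes,
$a_1^*=0$ and $m_1=m$.
\begin{enumerate}
\item[(i)] Either $c_2^*=2m/(m+2)$ or $c_2^*\ge2$.
\item[(ii)] Suppose that $c_2^*=2$ and $m\ge5$. Then, in a suitable orthonormal
basis, the spherical embedding is an orthogonal array of strength $4$ in
$\{\pm1\}^m$, so $16$ divides $|X|$. If the scheme is $Q$-bipartite, then the
array has strength $5$, so $32$ divides $|X|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $c=c_2^*$. We have $b_1^*=m-1>0$ and $m_2=m(m-1)/c$. Let $\Sym$ be the space
of real symmetric $m\times m$ matrices with inner product $\ip{B,C}=\Tr(BC)$.
Define $\Theta\colon\Sym\to\R^X$ by $\Theta(B)=(x^\top Bx)_{x\in X}$, and put
\[
\Phi(B)=\frac1{|X|}\Theta^*\Theta(B)=\frac1{|X|}\sum_{x\in X}(x^\top Bx)\,xx^\top .
\]
The nonzero eigenvalues of $\Phi$, with multiplicities, are those of
\[
\frac1{|X|}\Theta\Theta^*=|X|\,E_1\circ E_1=mE_0+cE_2 .
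\]
Also $\Phi(I)=mI$ by~\eqref{eq:frame}. So there is an orthogonal decomposition
$\Sym=\R I\oplus W\oplus K$ on whose summands $\Phi$ acts as $m$, $c$ and $0$.
Here $\dim W=m_2$, and therefore
\[
\dim K=(m-1)\kappa,\qquad\text{where}\quad\kappa=\frac{m+2}2-\frac mc\ge0 .
\]
The operator $\Psi(B)=B+\frac12\Tr(B)I-\frac1c\Phi(B)$ acts on the three
summands as $\kappa$, $0$ and $1$. For $x\in X$, the matrix $xx^\top$ is
orthogonal to $K=\ker\Theta$ and has trace $m$. Thus $xx^\top-I\in W$, and
\begin{equation}\label{eq:rankone}
\Phi(xx^\top)=c\,xx^\top+(m-c)I,\qquad\Psi(xx^\top)=\kappa I .
\end{equation}

For $u,v\in\R^m$ write $u\cdot v=(uv^\top+vu^\top)/2$, and put
$F(u,v,w,z)=\ip{\Psi(u\cdot v),w\cdot z}$. Explicitly,
\begin{equation}\label{eq:F}
\begin{split}
F(u,v,w,z)={}&\tfrac12\big(\ip{u,v}\ip{w,z}+\ip{u,w}\ip{v,z}+\ip{u,z}\ip{v,w}\big)\\
&-\frac1{c|X|}\sum_{x\in X}\ip{x,u}\ip{x,v}\ip{x,w}\ip{x,z},
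\end{split}
\end{equation}
so $F$ is symmetric in all four arguments.

(i) If $\kappa=0$, then $c=2m/(m+2)$. Suppose that $\kappa>0$, and fix $x\in X$.
For $v\ne0$, we have by~\eqref{eq:rankone}
\[
\ip{\Psi(x\cdot v),x\cdot v}=F(x,x,v,v)=\kappa\ip{v,v}>0 .
\]
So $v\mapsto\Psi(x\cdot v)$ is injective, and
$m\le\operatorname{rank}\Psi=1+(m-1)\kappa$. Hence $\kappa\ge1$, which means
that $c\ge2$.

(ii) Now $\kappa=1$, so $\Psi$ is the orthogonal projection onto the
$m$-dimensional space $\mathcal D=\R I\oplus K$. Let $B_1,\dots,B_m$ be an
orthonormal basis of $\mathcal D$. Then
\[
w^\top\Psi(uu^\top)z=F(u,w,u,z)=\sum_i(w^\top B_iu)(u^\top B_iz).
\]
By linearity, $\Psi(B)=\sum_iB_iBB_i$ for all $B\in\Sym$. In particular,
$\sum_iB_i^2=I$. For $B\in\mathcal D$ we obtain, in the Frobenius norm,
\[
\sum_i\|B_iB-BB_i\|^2=2\Tr(B^2)-2\Tr\big(B\,\Psi(B)\big)=0 .
\]
So the matrices in $\mathcal D$ commute, and they are all diagonal in some
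orthonormal basis $e_1,\dots,e_m$. As $\dim\mathcal D=m$, the projection $\Psi$
takes each matrix to its diagonal part. Now~\eqref{eq:rankone} says that
$X\subseteq\{\pm1\}^m$.

The coordinate functions $x\mapsto x_h$ form an orthogonal basis of $V_1$, and a
product of two of them lies in $V_0+V_2$ by~\eqref{eq:product}. Hence products
of one, two or three distinct coordinates sum to zero over $X$. For distinct
$h,i,j,k$ we have $\Psi(e_h\cdot e_i)=0$, so~\eqref{eq:F} gives
$\sum_xx_hx_ix_jx_k=0$. In the $Q$-bipartite case $X=-X$, so products of five
coordinates sum to zero as well.
\end{proof}

Both ends of the excluded interval occur: the icosahedron has $m=3$ and
$c_2^*=6/5$, and the hypercubes have $c_2^*=2$.

\subsection{Infinite families}

A scheme with Krein array~\eqref{eq:fam3} has $a_1^*=0$, $c_2^*=2$ and $4r^4$
vertices. By Theorem~\ref{thm:gap}(ii), it is a binary orthogonal array of
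length $2r^2-1$ and strength $4$. This gives a structural reason for the result
of~\cite{GVW} that $r$ is even. We have not been able to decide whether $r$ must
be a power of $2$, as it is in the known examples.

A scheme with Krein array~\eqref{eq:fam4} is $Q$-bipartite with $2m^2$ vertices,
and is said to be of \emph{Latin square type}. According to~\cite{GVW}, the
array is feasible when $2(r^2-1)\le m\le r(r-1)(r+2)$ and $m(r+1)$ is even.
Parts~(ii) and~(iii) below use the lattice method developed for tight spherical
designs by Bannai, Munemasa and Venkov~\cite{BMV}; see also~\cite{NV,Xu}.

\begin{theorem}\label{thm:latin}
There is no $Q$-polynomial association scheme with Krein array~\eqref{eq:fam4}
in any of the following cases:
\begin{enumerate}
\item[(i)] $m=2r^2$ and $r$ is odd;
\item[(ii)] $r\equiv m\equiv2\pmod4$, and no prime $p\equiv3\pmod4$ divides
$r\gcd(m,r^2-1)$;
\item[(iii)] $m=2(r^2-1)$, where $r\equiv0$ or $4\pmod6$ and $r^2-1$ is
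squarefree.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a scheme exists. In case~(i), $c_2^*=2$ and $|X|=8r^4$ is not
divisible by $32$, contrary to Theorem~\ref{thm:gap}(ii).

In the other two cases, $r$ and $m$ are even. By~\eqref{eq:rec}, the cosines
$u_1(i)$ are $0$, $\pm1/r$ and $\pm1$. Let $Y$ be a half of $X$, rescaled by the
factor $\sqrt{r/m}$. Its $m^2$ vectors have squared length $r$ and mutual inner
products $0,\pm1$, so they generate an even lattice $L$ of rank $m$. With
$c=m/r^2$, equations~\eqref{eq:frame} and~\eqref{eq:rankone} become
\begin{equation}\label{eq:moments}
\sum_{w\in Y}ww^\top=mrI,\qquad
\sum_{w\in Y}\ip{w,z}^2ww^\top=m\,zz^\top+r(r^2-1)I\quad(z\in Y).
\end{equation}

(ii) Let $u\in L^*$. Applying both sides of~\eqref{eq:moments} to $u$ shows that
$mru$ and $r(r^2-1)u$ lie in $L$. So the exponent of $L^*/L$ divides
$r\gcd(m,r^2-1)$, which is twice a product of primes $p\equiv1\pmod4$. We claim
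that every factor $\gamma_p$ of the sum in~\eqref{eq:milgram} is real.

By~\eqref{eq:moments}, for $z\in Y$,
\[
m\ip{z,u}^2+r(r^2-1)\ip{u,u}=\sum_{w\in Y}\ip{w,z}^2\ip{w,u}^2
\equiv\sum_{w\in Y}\ip{w,z}\ip{w,u}=mr\ip{z,u}
\]
modulo $2$. Thus $r(r^2-1)\ip{u,u}$ is an even integer. If $u+L$ lies in the
Sylow $2$-subgroup, then $2u\in L$, so $2\ip{u,u}$ is an integer. As
$r(r^2-1)\equiv2\pmod4$, it follows that $\ip{u,u}$ is an integer. Hence
$\gamma_2$ is real.

Let $p\equiv1\pmod4$, and let $p^k$ be the exponent of the Sylow $p$-subgroup.
Choose an integer $a$ with $a^2\equiv-1\pmod{p^{2k}}$. For $u+L$ in this
subgroup, $(a^2+1)\ip{u,u}$ is a multiple of the even integer $\ip{p^ku,p^ku}$.
So the permutation $u\mapsto au$ takes each term of $\gamma_p$ to its complex
conjugate, which proves the claim. But the right side of~\eqref{eq:milgram} is
not real, since $m\equiv2\pmod4$. This is a contradiction.

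(iii) Put $n=r^2-1$. Here $c=2m/(m+2)$, so $\kappa=0$, $K=0$ and $F=0$ in the
proof of Theorem~\ref{thm:gap}. Let $u\in L^*$, and put $t=\ip{u,u}$, a rational
number. By~\eqref{eq:moments} and~\eqref{eq:F},
\[
\sum_{w\in Y}\ip{w,u}^2=2rnt,\qquad\sum_{w\in Y}\ip{w,u}^4=3nt^2 .
\]
Both sums are integers. They are congruent modulo $12$, because
$a^4\equiv a^2\pmod{12}$ for every integer $a$.

If $r\equiv0\pmod6$, then $3n$ is odd and squarefree. So $t$ is an integer, the
congruence shows that it is even, and $e^{\pi it}=1$.

If $r\equiv4\pmod6$, then $n=3n'$ with $n'$ squarefree and coprime to $6$. Put
$s=3t$. As $n's^2=3nt^2$ is an integer, so is $s$, and the congruence becomes
$s(s-2r)\equiv0\pmod{12}$. Hence $s\equiv0$ or $2\pmod6$, and
$e^{\pi it}\in\{1,e^{2\pi i/3}\}$.

In both cases, the left side of~\eqref{eq:milgram} has nonnegative imaginary
part. But $m\equiv6\pmod8$, so the right side is $-i\sqrt{|L^*/L|}$, a
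contradiction.
\end{proof}

For example, for $r=10$, part~(ii) excludes every $m\equiv2\pmod4$ coprime to
$33$ in the feasible range $198\le m\le1080$.

Table~\ref{tab:new} lists some Krein arrays excluded by our results within the
ranges examined in~\cite{GVW}. All have integral multiplicities and nonnegative
integral intersection numbers, and none is among the arrays ruled out there. The
list is not claimed to be exhaustive.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccc}
$\ip{|X|,m_1}$&Krein array&Theorem\\\hline
$\ip{380,15}$&$\{15,14,\frac{250}{19},\frac{45}7;1,\frac{35}{19},\frac{60}7,15\}$
 &\ref{thm:gap}(i)\\
$\ip{648,18}$&$\{18,17,16,10;1,2,8,18\}$&\ref{thm:latin}(i)\\
$\ip{1372,21}$&$\{21,20,19,15;1,2,6,21\}$&\ref{thm:gap}(ii)\\
$\ip{1512,21}$&$\{21,20,\frac{343}{18},\frac{77}5;1,\frac{35}{18},\frac{28}5,21\}$
 &\ref{thm:gap}(i)\\
$\ip{1800,30}$&$\{30,29,\frac{225}8,15;1,\frac{15}8,15,30\}$&\ref{thm:latin}(iii)\\
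$\ip{5000,50}$&$\{50,49,48,26;1,2,24,50\}$&\ref{thm:latin}(i)\\
$\ip{8228,55}$&$\{55,54,\frac{902}{17},35;1,\frac{33}{17},20,55\}$&\ref{thm:gap}(i)\\
$\ip{9800,70}$&$\{70,69,\frac{1225}{18},35;1,\frac{35}{18},35,70\}$
 &\ref{thm:latin}(iii)\\
$\ip{19448,221}$&$\{221,220,\frac{48841}{231},\frac{2210}{21},\frac{221}{21};
 1,\frac{2210}{231},\frac{2431}{21},\frac{4420}{21},221\}$&\ref{thm:main}
\end{tabular}
\caption{Krein arrays for which no $Q$-bipartite association scheme exists.}
\label{tab:new}
\end{table}

\end{document}
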